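\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bY}{\bar Y}
\newcommand{\bF}{\bar F}
\newcommand{\bmu}{\bar\mu}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hJ}{\widehat J}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of polynomial decay of correlations for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'alint, Butterley and Melbourne on polynomial mixing for Gibbs-Markov flows. The same argument covers rapid mixing and needs less regularity of the observables. As an application we recover the rate $O(t^{-1})$ for the infinite horizon Lorentz gas.
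\end{abstract}

\section{Introduction}

Suppose that a flow $T_t$ preserves a probability measure $\mu_\Lambda$ on a space $\Lambda$. Two bounded observables $v,w$ have correlation function
\[
\rho_{v,w}(t)=\int v\;w\circ T_t\,d\mu_\Lambda-\int v\,d\mu_\Lambda\int w\,d\mu_\Lambda,
\]
and one asks how quickly this tends to zero.

Dolgopyat~\cite{D98} proved superpolynomial decay for Axiom~A flows without approximate eigenfunctions. Melbourne~\cite{M07,M09,M18} carried the method over to systems modelled by Young towers~\cite{Y98}. B\'alint, Butterley \& Melbourne~\cite{BBM} then obtained the sharp result for flows: if a Gibbs-Markov flow has no approximate eigenfunctions and its roof function has tails $O(t^{-\beta})$, then $\rho_{v,w}(t)=O(t^{-(\beta-1)})$.

The proof in~\cite{BBM} reads off the rate from the finite smoothness of a Laplace transform on the imaginary axis, so no power of $t$ can be wasted. The observables are expanded in telescoping series, and three families of terms are estimated with the help of many results from~\cite{M18}. Rapid mixing has to be proved first, and the observables have to be corrected after the roof is truncated.

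In this paper we arrange matters so that powers of $t$ can be wasted freely. Truncating the roof at height $N=\eps t$ changes the correlation function by $O(t^{-(\beta-1)})$. This is the only estimate that has to be sharp. After truncation, a contour can be moved a distance $a=c\ln N/N$ into the left half-plane. This gains the factor $e^{-at}=N^{-c/\eps}$, which absorbs any given power of $t$ once $\eps$ is small. Three further devices keep the proof short.
\begin{itemize}
\item We smooth the correlation function in time. The contour then has to be moved only at frequencies up to a small power of $t$, and the truncated observables need not be smooth.
\item We remove the singularity of the resolvent at zero by an explicit factorisation. One Neumann series then handles all frequencies, and no eigenvalue is perturbed.
\item We deal with stable leaves by a single approximation, at depth $O(\ln t)$.
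\end{itemize}
The required Dolgopyat estimate is proved in full, by a direct $L^2$ argument. Part~I uses nothing from the literature except the basic properties of Gibbs-Markov maps.

\begin{rmk}
The closest earlier argument is that of Melbourne~\cite{M09}. The truncation at a small multiple of $t$ and the strip of width $\ln N/N$ are taken from there; see also~\cite{MT14} for maps and~\cite{FN} for sums of independent variables. As explained in the introduction of~\cite{M18}, the argument in~\cite{M09} overlooks the singularity at zero, and its hypotheses for flows are too strong for the intended examples. The devices above remove both obstacles.

Several other ingredients are known. The series for the Laplace transform goes back to Pollicott~\cite{P85}. Approximating an observable after iterating it is standard~\cite{Y98,D98,M07}, and a coboundary is absorbed into the transformed observables in the same way in~\cite{DNP}. The statement of Lemma~\ref{lem:D} is essentially Dolgopyat's~\cite{D98,M18}; see~\cite{Boyer} for related estimates. Our proof of it makes quantitative the usual argument for eigenvalues on the unit circle. The factorisation is an operator form of the division by $s$ familiar from scalar renewal theory.
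\end{rmk}

Part~I states and proves the main theorem. Part~II applies it to the Lorentz gas, using the same published facts about billiards as~\cite{BBM}.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean that $|A|\le CB$. The constant may depend on the flow and on fixed parameters such as $q$ and $\eps$, but not on $t$, $N$, the frequency or, in Part~I, the observables. Birkhoff sums are written $\varphi_n=\sum_{i<n}\varphi\circ F^i$.

\part{Mixing rates}

\section{Gibbs-Markov maps}\label{sec:GM}

In this section we fix notation and list the standard facts that we need.

Let $\bF$ preserve a probability measure $\bmu$ on $\bY$, and let $\{\bY_j\}$ be a finite or countable partition with $\mu_j=\bmu(\bY_j)>0$. Write $s(y,y')$ for the first $n\ge0$ at which $\bF^ny$ and $\bF^ny'$ are in different partition elements. We assume that this is finite for $y\ne y'$. For $\theta\in(0,1)$, let $|f|_\theta$ be the Lipschitz constant of $f:\bY\to\C$ in the metric $\theta^{s(y,y')}$. The norm $\|f\|_\theta=|f|_\infty+|f|_\theta$ defines a Banach algebra $\cF_\theta$. We write $\|f\|_j$ for the same norm of $f|_{\bY_j}$. Operator norms always refer to $\cF_\theta$.

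\begin{defn}\label{def:GM}
The map $\bF$ is \emph{Gibbs-Markov} if it takes each $\bY_j$ bijectively onto $\bY$, and $\log p$ is Lipschitz on $\bY_j$ uniformly in $j$, where $p=d\bmu/d\bmu\circ\bF$.
\end{defn}

Itineraries embed $\bY$ as a dense subset of a full one-sided shift, and Lipschitz functions extend to the closure. So we may take $\bY$ to be that shift. The transfer operator is $Rf(y)=\sum_jp(jy)f(jy)$, where $jy$ is the preimage of $y$ in $\bY_j$. We have $R1=1$, $\inf_{\bY_j}p\gg\mu_j$ and $\|p\|_j\ll\mu_j$. Hence
\begin{equation}\label{eq:mult}
\|R(\phi f)\|_\theta\ll\|f\|_\theta\sum_j\mu_j\|\phi\|_j .
\end{equation}
Let $Pf=\int f\,d\bmu$, regarded as a constant function. The operator $R$ has a spectral gap (\cite[Chapter~4]{A97},~\cite{AD01}): for some $c>0$,
\begin{equation}\label{eq:gap}
\|R^n-P\|\ll e^{-cn}.
\end{equation}

Given $r:\bY\to\R$ and $b\in\R$, put $M_bf=e^{ibr}f\circ\bF$. If $Z$ is a finite union of partition elements, then $Z_0=\bigcap_{n\ge0}\bF^{-n}Z$ is called a \emph{finite subsystem}.

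\begin{defn}\label{def:approx}
There are \emph{approximate eigenfunctions} on $Z_0$ if, for each $\alpha_0>0$, one can find $\alpha,\xi>\alpha_0$, $C>0$, real numbers $b_k,\psi_k$ with $|b_k|\to\infty$, and functions $u_k\in\cF_\theta$ with $|u_k|\equiv1$ and $|u_k|_\theta\le C|b_k|$, such that
\[
|M_{b_k}^{n_k}u_k-e^{i\psi_k}u_k|\le C|b_k|^{-\alpha}\quad\text{on }Z_0,\qquad n_k=[\xi\ln|b_k|].
\]
\emph{Absence of approximate eigenfunctions} means that this fails for some $Z_0$.
\end{defn}

Approximate eigenfunctions on the full shift restrict to approximate eigenfunctions on the original space. So their absence is preserved when we pass to the closure.

\section{Gibbs-Markov flows}\label{sec:flow}

In this section we describe the class of flows from~\cite[Sections~3 and~6]{BBM} and state the theorems.

Let $(Y,d)$ be a metric space of diameter at most $1$, and let $F:Y\to Y$ preserve a probability measure $\mu$. The space $Y$ is partitioned into stable leaves $W^s(y)$, with $FW^s(y)\subset W^s(Fy)$. The quotient $(\bY,\bmu,\bF)$ is assumed to be Gibbs-Markov. Its partition and separation time lift to $Y$, where they are denoted by $\{Y_j\}$ and $s(y,y')$. A measurable set $\tY$ meets each leaf $W^s(y)$ in exactly one point $\pi y$. For some $\gamma\in(0,1)$ and all $n\ge0$, we assume
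\begin{equation}\label{eq:hyp}
d(F^ny,F^ny')\ll
\begin{cases}\gamma^n & \text{if }y'\in W^s(y),\\ \gamma^{s(y,y')-n}&\text{if }y,y'\in\tY.\end{cases}
\end{equation}

Let $\varphi:Y\to\R$ be integrable with $\inf\varphi>0$. The suspension flow $F_t(y,u)=(y,u+t)$ acts on $Y^\varphi=\{(y,u):0\le u<\varphi(y)\}$, with $(y,\varphi(y))$ identified with $(Fy,0)$. It preserves $\nu=\mu\times\text{Lebesgue}$, and correlations are taken with respect to $\nu/\int\varphi\,d\mu$. We call $F_t$ a \emph{Gibbs-Markov flow} if
\begin{equation}\label{eq:phi}
|\varphi(y)-\varphi(y')|\ll \gamma^{s(y,y')}\inf\nolimits_{Y_j}\varphi\quad\text{for }y,y'\in\tY\cap Y_j,
\end{equation}
and the series $\chi=\sum_{n\ge0}(\varphi\circ F^n\circ\pi-\varphi\circ F^n)$ converges to a bounded function with
\begin{equation}\label{eq:H}
|\chi(y)-\chi(y')|\ll d(y,y')+\gamma^{s(y,y')}\quad\text{for }y,y'\in Y.
\end{equation}
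The \emph{skew product} case is the one where $\varphi$ is constant on stable leaves, so that $\chi=0$.

\begin{prop}\label{prop:r}
The function $r=\varphi+\chi-\chi\circ F$ is constant on stable leaves, and $|r(y)-r(y')|\ll\gamma^{s(y,y')}\inf_{Y_j}\varphi$ for $y,y'\in Y_j$.
\end{prop}

\begin{proof}
We have $r(y)=\varphi(\pi y)+\sum_{n\ge0}\{\varphi(F^{n+1}\pi y)-\varphi(F^n\pi Fy)\}$. This depends only on $\pi y$, because $\pi Fy=\pi F\pi y$. So we may take $y,y'\in\tY$ and apply \eqref{eq:hyp}--\eqref{eq:H}.
\end{proof}

Fix any $\theta$ for which Definition~\ref{def:GM} holds and $\|r\|_j\ll\inf_{Y_j}\varphi$. Since $r-\varphi$ is bounded, every $\theta$ close to $1$ will do. Approximate eigenfunctions for $F_t$ are those of Definition~\ref{def:approx} for this $r$ and $\theta$. Choose $C_0$ so that the numbers $L_j=C_0\inf_{Y_j}\varphi$ satisfy
\[
\|r\|_j\le L_j,\qquad \sup\nolimits_{Y_j}\varphi\le L_j .
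\]

For $v:Y^\varphi\to\R$, put
\[
\|v\|_\gamma=|v|_\infty+\sup_{\substack{(y,u),(y',u)\in Y^\varphi\\ y\ne y'}}\frac{|v(y,u)-v(y',u)|}{\varphi(y)\{d(y,y')+\gamma^{s(y,y')}\}} .
\]
We say that $w$ is $m$ times differentiable along the flow if $t\mapsto w(F_tx)$ is $m$ times differentiable for each $x$. The $m$th derivative is written $\partial_t^mw(F_tx)$.

\begin{thm}\label{thm:BBM}
Let $F_t$ be a Gibbs-Markov flow with $\mu(\varphi>t)=O(t^{-\beta})$, where $\beta>1$. In the absence of approximate eigenfunctions, there are $m\ge1$ and $C>0$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_\gamma\,(\|w\|_\gamma+|\partial_t^mw|_\infty)\,t^{-(\beta-1)}
\]
for all $t>1$, all $v$, and all $w$ that are $m$ times differentiable along the flow.
\end{thm}

\begin{rmk}
This contains Theorems~3.2 and~6.4 of~\cite{BBM}, whose norms dominate ours. In particular, those theorems also require $v$ to be H\"older along the flow. If $\varphi$ has all moments, then $\beta$ is arbitrary and we obtain rapid mixing, \cite[Theorem~3.1]{BBM}.
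\end{rmk}

We shall prove slightly more. For $k\ge1$, write $z\sim_kz'$ if $z=F^ky$ and $z'=F^ky'$ with $s(y,y')\ge2k$. Such points lie in a common $Y_j$. Passing through $\pi y$ and $\pi y'$ in \eqref{eq:hyp} gives $d(z,z')+d(Fz,Fz')\ll\gamma^k$. Hence, by \eqref{eq:H} and Proposition~\ref{prop:r},
\begin{equation}\label{eq:close}
|\chi(z)-\chi(z')|\ll\gamma^k,\qquad|\varphi(z)-\varphi(z')|\ll\varphi(z)\gamma^k .
\end{equation}
Extend observables by zero to $Y\times\R$, and define
\[
\|v\|=|v|_\infty+\sup_{k\ge1}\,\sup_{z\sim_kz'}\frac1{\varphi(z)^2\gamma^k}\int_\R|v(z,u)-v(z',u)|\,du .
\]
The estimates just made show that $\|v\|\ll\|v\|_\gamma$.

\begin{thm}\label{thm:main}
Let $F_t$ be a Gibbs-Markov flow with $\varphi\in L^{1+\sigma}$ for some $\sigma\in(0,1]$, and let $q>0$. In the absence of approximate eigenfunctions, there are $m\ge1$ and $\eps_0,C>0$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|\,(\|w\|+|\partial_t^mw|_\infty)\Big(\int_{\{\varphi>\eps_0t\}}\varphi\,d\mu+t^{-q}\Big)
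\]
for all $t>1$, all $v$, and all $w$ that are $m$ times differentiable along the flow.
\end{thm}

Theorem~\ref{thm:BBM} follows on taking $\sigma<\beta-1$ and $q=\beta-1$, since the integral is then $O(t^{-(\beta-1)})$. For the rest of Part~I we assume the hypotheses of Theorem~\ref{thm:main}. Note that $\sum_j\mu_jL_j^{1+\sigma}<\infty$.

\section{Twisted transfer operators}\label{sec:op}

In this section we invert $I-R_s$, where $R_sf=R(e^{-sr}f)$. We do so first on the imaginary axis and then, after truncating $r$, on a thin rectangle.

\subsection{The Dolgopyat estimate}

\begin{lemma}\label{lem:D}
For each $\delta>0$ there is $\alpha>0$ such that $\|f\|_\theta\ll|b|^\alpha\|f-R_{ib}f\|_\theta$ for all $f\in\cF_\theta$ and $|b|\ge\delta$.
\end{lemma}

\begin{proof}
Inverse branches contract by $\theta$, and $\|pe^{-ibr}\|_j\ll\mu_j(1+|b|L_j)$. So the formula for $R$ gives $|R_{ib}f|_\theta\le\theta|f|_\theta+O(|b||f|_\infty)$, and therefore
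\begin{equation}\label{eq:LY}
\|f\|_\theta\ll|b||f|_\infty+\|f-R_{ib}f\|_\theta .
\end{equation}
It is thus enough to find $k\ge1$ such that
\begin{equation}\label{eq:goal}
\|f-R_{ib}f\|_\theta\ge(k+k|b|)^{-k}|f|_\infty\quad\text{for all $f$ and all $|b|\ge\delta$.}
\end{equation}
Let $Z_0$ be a finite subsystem without approximate eigenfunctions.

Suppose that $|f|_\infty=1$ and $\|f-R_{ib}f\|_\theta\le\omega^2$, where $\omega\in(0,1]$. Then $\|f\|_\theta\ll|b|$ by \eqref{eq:LY}. Iterating $|f|\le R|f|+\omega^2$ and using \eqref{eq:gap}, we get
\[
1=|f|_\infty\le\int|f|\,d\bmu+O(e^{-cn}|b|)+n\omega^2 .
\]
With $n=\lceil1/\omega\rceil$ this gives $\int(1-|f|)\,d\bmu\ll|b|\omega$. Also,
\[
\int|M_bf-f|^2\,d\bmu=2\Re\int\bar f\,(f-R_{ib}f)\,d\bmu\le2\omega^2 .
\]
So the nonnegative function $D=1-|f|+|M_bf-f|$ has integral $O(|b|\omega)$.

On the finitely many elements $\bY_j\subset Z$ we have $\|D\|_j\ll|b|$. An $n$-cylinder that meets $Z_0$ has measure at least $c_Z^n$, where $c_Z=\inf_Zp>0$. Averaging over such a cylinder gives $D\ll|b|(\theta^n+c_Z^{-n}\omega)$ on $Z_0$. Take the least $n\ge1$ with $(c_Z\theta)^n\le\omega$. Then
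\[
D\ll|b|\omega^\kappa\quad\text{on }Z_0,\qquad\text{where }\kappa=\ln\theta/\ln(c_Z\theta)>0 .
\]

If $|b|\omega^\kappa$ is small enough, it follows that $|f|\ge\frac12$ on $Z_0$. Let $\Pi:\bY\to Z_0$ replace every symbol outside $Z$ by one fixed symbol of $Z$. This map is $1$-Lipschitz and is the identity on $Z_0$. The function $u=(f/|f|)\circ\Pi$ satisfies $|u-f|=1-|f|$ on $Z_0$. Hence
\begin{equation}\label{eq:u}
|u|\equiv1,\qquad|u|_\theta\ll|b|,\qquad|M_bu-u|\le D+D\circ\bF\ll|b|\omega^\kappa\quad\text{on }Z_0 .
\end{equation}

Now suppose that \eqref{eq:goal} fails for every $k$. For all large $k$ we obtain $|b_k|\ge\delta$ and $u_k$ satisfying \eqref{eq:u} with $\omega^2=(k+k|b_k|)^{-k}$. Put $b_k'=kb_k$ and $u_k'=u_k^k$. Then $|b_k'|\to\infty$ and $|u'_k|_\theta\ll|b'_k|$. Since $M_{b_k'}^nu_k'=(M_{b_k}^nu_k)^k$ and $\bF Z_0\subset Z_0$,
\[
\sup_{Z_0}|M^n_{b'_k}u'_k-u'_k|\le nk\sup_{Z_0}|M_{b_k}u_k-u_k|\ll n|b'_k|^{1-\kappa k/2}\quad\text{for all }n.
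\]
These are approximate eigenfunctions on $Z_0$, with $\psi_k=0$, for every $\alpha$ and $\xi$. This is a contradiction.
\end{proof}

\subsection{Removing the singularity at zero}

Put $E_s=\int_0^re^{-su}\,du$, so that $e^{-sr}=1-sE_s$. Define
\[
A(s)f=f-Rf+R\big(E_s\,(sf+Pf)\big).
\]
Since $RP=P$, we have
\begin{equation}\label{eq:factor}
A(s)=(I-R_s)(I+s^{-1}P)\quad(s\ne0),\qquad PA(0)=\Big(\int r\,d\bmu\Big)P .
\end{equation}
We estimate $E_s$ by the following consequence of $\|r\|_j\le L_j$: for continuous $\phi:\R\to\C$,
\begin{equation}\label{eq:prim}
\Big\|\int_0^r\phi(u)\,du\Big\|_j\le L_j\sup_{|u|\le L_j}|\phi(u)| .
\end{equation}
In particular $\|E_{ib}\|_j\le L_j$ and $\|E_{ib}-E_{ib'}\|_j\le|b-b'|L_j^2$. By \eqref{eq:mult} and dominated convergence, $A(ib)$ is a bounded operator that depends continuously on $b\in\R$.

\begin{prop}\label{prop:A}
There is $\alpha>0$ such that $A(ib)$ is invertible with $\|A(ib)^{-1}\|\ll(1+|b|)^\alpha$ for all $b\in\R$.
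\end{prop}

\begin{proof}
Note that $\int r\,d\bmu=\int\varphi\,d\mu>0$. The equation $A(0)f=f_0$ is equivalent to
\[
Pf=Pf_0\Big/\int r\,d\bmu,\qquad(I-R)f=f_0-(Rr)Pf .
\]
The last right-hand side has mean zero, so there is a unique solution by \eqref{eq:gap}. Thus $A(0)$ is invertible. By continuity, $A(ib)^{-1}$ exists and is uniformly bounded on some interval $|b|\le\delta$.

For $|b|\ge\delta$, combine Lemma~\ref{lem:D} with \eqref{eq:factor} and the identity $(I+s^{-1}P)^{-1}=I-(1+s)^{-1}P$. Altogether we get
\[
\|f\|_\theta\ll(1+|b|)^\alpha\|A(ib)f\|_\theta\quad\text{for all }b\in\R.
\]
The set of $b$ where $A(ib)$ is invertible is open and contains $0$. By this bound and the Neumann series it is also closed, so it is all of $\R$.
\end{proof}

\subsection{Truncation}\label{sec:trunc}

For large $N$, let $G$ be the union of the $Y_j$ with $L_j\le N$. Define $r^*=r$ on $G$ and $r^*=1+2|\chi|_\infty$ off $G$. Let $R_s^*$, $E_s^*$ and $A^*(s)$ be formed with $r^*$ in place of $r$. They satisfy \eqref{eq:factor}, and they are entire in $s$ because $r^*\in\cF_\theta$. Put
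\[
a=\frac{\sigma\ln N}{2N},\qquad B=N^\zeta,\qquad\zeta=\frac{\sigma}{4(\alpha+1)},\qquad\Omega=\{|\Re s|\le a,\ |\Im s|\le B\}.
\]

\begin{lemma}\label{lem:box}
For large $N$ and all $s\in\Omega$, the operator $A^*(s)$ is invertible with $\|A^*(s)^{-1}\|\ll N$. Moreover $|RE_s^*|_\infty\ll1$.
\end{lemma}

\begin{proof}
Let $b=\Im s$. If $L_j\le N$, then \eqref{eq:prim} and the inequality $e^x-1\le e^xx^\sigma$ for $x\ge0$ give
\[
\|E_s^*-E_{ib}\|_j\le L_j(e^{aL_j}-1)\le e^{aN}a^\sigma L_j^{1+\sigma}\ll N^{-\sigma/3}L_j^{1+\sigma}.
\]
If $L_j>N$, then $\|E_s^*-E_{ib}\|_j\ll L_j\le N^{-\sigma}L_j^{1+\sigma}$. Therefore
\[
\sum_j\mu_j\|E_s^*-E_{ib}\|_j\ll N^{-\sigma/3}.
\]
By \eqref{eq:mult}, this proves the last assertion and shows that
\[
\|A^*(s)-A(ib)\|\ll BN^{-\sigma/3}+a\ll BN^{-\sigma/3}.
\]
Now $\|A(ib)^{-1}\|\ll B^\alpha$ by Proposition~\ref{prop:A}, and $B^{\alpha+1}N^{-\sigma/3}=N^{-\sigma/12}\to0$. The Neumann series gives $\|A^*(s)^{-1}\|\ll B^\alpha\le N$.
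\end{proof}

\section{Polynomial mixing}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Fix $q>0$ and an integer $m\ge2q/\zeta$. Normalise so that $\|v\|\le1$ and $\|w\|+|\partial_t^mw|_\infty\le1$. We apply Subsection~\ref{sec:trunc} with
\[
N=\eps t,
\]
where the constant $\eps\in(0,1)$ is chosen at the end. Since $|\rho_{v,w}|\le2$, we may suppose that $t$ is large. In particular $1/t\le a\le1$.

\subsection{Comparison with the truncated flow}

Put $\Delta=\int_{Y\setminus G}\varphi\,d\mu$ and $\eps_0=\eps/C_0$. Off $G$ we have $\varphi>\eps_0t$, so
\begin{equation}\label{eq:Delta}
t\,\mu(Y\setminus G)\ll\Delta\le\int_{\{\varphi>\eps_0t\}}\varphi\,d\mu .
\end{equation}
Let $\varphi^*=r^*-\chi+\chi\circ F$. Then $\varphi^*=\varphi$ on $G$, while $1\le\varphi^*\le1+4|\chi|_\infty\le\varphi$ off $G$. Hence $c_1\le\varphi^*\le N$, where $c_1=\min\{1,\inf\varphi\}$. Let $F^*_x$ be the suspension flow with roof $\varphi^*$. Let $v^*,w^*$ equal $v,w$ over $G$ and zero elsewhere. Define
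\begin{align*}
I(x)&=\int_{Y^\varphi}v\;w\circ F_x\,d\nu&&(x\ge0),\\
J(x)&=\sum_{n\ge0}\int_Y\int_\R v^*(y,u)\,w^*(F^ny,\,u+x-\varphi_n^*(y))\,du\,d\mu&&(x\in\R).
\end{align*}
For given $y,u,x$, at most one $n$ contributes to $J$. So $|J|\le\int\varphi\,d\mu$, and $J(x)=0$ for $x\le-N$. For $x\ge0$ we have $J(x)=\int v^*\,w^*\circ F_x^*\,d\nu$.

\begin{prop}\label{prop:compare}
$|I(x)-J(x)|\ll\Delta$ for $0\le x\le2t$.
\end{prop}

\begin{proof}
If a point stays over $G$ during $[0,x]$ under one of the two flows, then it has the same orbit under the other. Such points contribute equally to $I(x)$ and $J(x)$. Any other point either starts over $Y\setminus G$, or lies in $(Y\setminus G)\times[0,c_1)$ at one of the times $c_1,2c_1,\dots,\lceil x/c_1\rceil c_1$. Both flows preserve $\nu$. So for either flow these points have measure at most $\Delta+(x+c_1)\mu(Y\setminus G)$. Now use \eqref{eq:Delta}.
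\end{proof}

\subsection{Approximation of the Laplace transform}

Let $\hJ(s)=\int_\R e^{-sx}J(x)\,dx$. On the line $\Re s=1/t$ this converges, and $|\hJ(s)|\ll t$.

\begin{lemma}\label{lem:H}
There is a number $K>0$, independent of $\eps$, such that for all large $t$ there is a function $H$, meromorphic near $\Omega$, with the following properties.
\begin{itemize}
\item[(a)] $|\hJ(s)-H(s)|\ll t^{-q-1}$ for $s\in\Omega$ with $\Re s=1/t$.
\item[(b)] $|H(s)|\ll t^K$ for $s\in\Omega$ with $|s|\ge1/t$.
\item[(c)] The only possible pole of $H$ in $\Omega$ is a simple pole at $0$, with residue $\int v^*d\nu\int w^*d\nu\big/\int\varphi^*d\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\[
V_s(y)=\int_\R e^{s(u+\chi(y))}v^*(y,u)\,du,\qquad W_s(y)=\int_\R e^{-s(u+\chi(y))}w^*(y,u)\,du .
\]
These are entire in $s$. They are $O(Ne^{aN})=O(t^2)$ on $\Omega$, and $O(t)$ on $\Re s=1/t$. Since $\varphi_n^*=r_n^*-\chi+\chi\circ F^n$, Fubini's theorem gives, for $\Re s=1/t$,
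\[
\hJ(s)=\sum_{n\ge0}\hJ_n(s),\qquad\hJ_n(s)=\int_Ye^{-sr_n^*}\,V_s\;W_s\circ F^n\,d\mu .
\]
Each $\hJ_n$ is entire.

Let $k=\lceil(q+5)\ln t/|\ln\gamma|\rceil$. Let $\bar V_s$ and $\bar W_s$ be the conditional expectations of $V_s\circ F^k$ and $W_s\circ F^k$ with respect to the partition into $2k$-cylinders. They are entire functions of $s$ with values in $\cF_\theta$, and $\|\bar V_s\|_\theta\ll\theta^{-2k}t^2$ on $\Omega$. We define
\[
H(s)=\sum_{n<k}\hJ_n(s)+\int_{\bY}e^{-sr_k^*}\,\bar W_s\cdot(I+s^{-1}P)A^*(s)^{-1}R^k\bar V_s\,d\bmu .
\]

(a) Let $s\in\Omega$ with $\Re s=1/t$, and let $z\sim_kz'$. Either both points lie off $G$, where $V_s$ vanishes, or both lie in $G$, where $\varphi\le N$. By the definition of $\|v\|$ and \eqref{eq:close},
\[
|V_s(z)-V_s(z')|\ll N^2\gamma^k+N|s|\gamma^k\ll t^2\gamma^k .
\]
Hence $|V_s\circ F^k-\bar V_s|\ll t^2\gamma^k$, and the same holds for $W_s$. Also $r_n^*\ge c_1n-2|\chi|_\infty$, so $|e^{-sr_n^*}|\ll e^{-c_1n/t}$.

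For $n\ge k$, compose the integrand of $\hJ_n$ with $F^k$ and insert these approximations. Up to an error $O(e^{-c_1n/t}t^3\gamma^k)$, we find that $\hJ_n(s)$ equals
\begin{align*}
\int_{\bY}e^{-sr_n^*\circ\bF^k}\,\bar V_s\;\bar W_s\circ\bF^n\,d\bmu
&=\int_{\bY}e^{-sr_n^*}\,R^k\bar V_s\;\bar W_s\circ\bF^{n-k}\,d\bmu\\
&=\int_{\bY}e^{-sr_k^*}\,\bar W_s\cdot(R_s^*)^{n-k}R^k\bar V_s\,d\bmu .
\end{align*}
The errors sum to $O(t^4\gamma^k)=O(t^{-q-1})$. The powers of $R_s^*$ decay exponentially in the sup norm, so $\sum_{n\ge0}(R_s^*)^n$ inverts $I-R_s^*$ on bounded functions. By \eqref{eq:factor}, this sum agrees on $\cF_\theta$ with $(I+s^{-1}P)A^*(s)^{-1}$. This proves~(a).

(b) Put $x=\Re s$. By Lemma~\ref{lem:box}, $R_x^*1=1-xRE_x^*\le1+O(a)$. Since $ka\to0$,
\[
\int|e^{-sr_n^*}|\,d\bmu=\int(R_x^*)^n1\,d\bmu\le(1+O(a))^n\ll1\quad\text{for }n\le k .
\]
By Lemma~\ref{lem:box} and \eqref{eq:gap}, for $|s|\ge1/t$,
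\[
|H(s)|\ll kt^4+t^2\cdot t\cdot N\cdot\theta^{-2k}t^2\ll t^K,\qquad K=6+2(q+5)\frac{\ln\theta}{\ln\gamma}.
\]

(c) By Lemma~\ref{lem:box}, the only singular factor in $H$ is $s^{-1}$. By \eqref{eq:factor}, $PA^*(0)^{-1}=P/\int r^*d\bmu$. So the residue is $\int\bar W_0\,d\bmu\int\bar V_0\,d\bmu\big/\int r^*d\bmu$, which is the stated value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a smooth real function $g$ supported in $(-1,1)$ with $\int g=1$ and $\int u^ig(u)\,du=0$ for $1\le i<m$. (A suitable polynomial times a bump function will do.) Put $\lambda=B^{1/2}$ and $g_\lambda(u)=\lambda g(\lambda u)$. Taylor's theorem along each orbit gives
\[
|I(t)-(I\star g_\lambda)(t)|\ll\lambda^{-m}\ll t^{-q}.
\]
This is the only use of the smoothness of $w$. By Proposition~\ref{prop:compare} and Fourier inversion,
\begin{equation}\label{eq:inv}
I(t)=\frac1{2\pi i}\int_{\Re s=1/t}e^{st}\,\hat g(s/\lambda)\,\hJ(s)\,ds+O(\Delta+t^{-q}).
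\end{equation}
Here $\hat g(s)=\int e^{-su}g(u)\,du$ is entire and $\hat g(0)=1$. For every $\ell\ge2$ we have $|\hat g(s/\lambda)|\ll(1+|s|/\lambda)^{-\ell}$ when $|\Re s|\le1$.

The part of the line with $|\Im s|>B$ contributes $O(tB\lambda^{-\ell})$. On the remaining segment we replace $\hJ$ by $H$. By Lemma~\ref{lem:H}(a), this costs $O(Bt^{-q-1})=O(t^{-q})$.

Now deform the segment to the other three sides of the rectangle with vertices $1/t\pm iB$ and $-a\pm iB$. By Lemma~\ref{lem:H}(b), the horizontal sides contribute $O(t^K\lambda^{-\ell})$, and the left side contributes
\[
O(Bt^Ke^{-at})=O(t^{K+1}N^{-\sigma/(2\eps)}).
\]
Recall that $K$ does not depend on $\eps$. Choose $\eps=\sigma/(2(K+q+1))$ and then take $\ell$ large. All these contributions are now $O(t^{-q})$.

The deformation crosses only the pole at $0$. So \eqref{eq:inv} and Lemma~\ref{lem:H}(c) give
\[
I(t)=\frac{\int v^*d\nu\int w^*d\nu}{\int\varphi^*d\mu}+O(\Delta+t^{-q}).
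\]
Removing the stars changes each of the three integrals by at most $\Delta$, and the denominator is at least $c_1$. Dividing by $\int\varphi\,d\mu$, we obtain $\rho_{v,w}(t)=O(\Delta+t^{-q})$. The theorem follows from \eqref{eq:Delta}. \qed

\part{An application}

\section{The infinite horizon Lorentz gas}\label{sec:Lorentz}

In this section we deduce \cite[Theorem~9.1]{BBM} from Theorem~\ref{thm:main}. The checks on the roof function follow~\cite[Sections~8 and~9]{BBM}. The check on the observables is shorter here, because $\|\cdot\|$ only involves an integral in $u$.

Let $Q$ be the two-torus with finitely many disjoint convex scatterers removed, their boundaries being $C^3$ with nonzero curvature. Let $T_t$ be the billiard flow on $M=Q\times S^1$, with normalised volume. Write $f:X\to X$ for the collision map, $\mu_X$ for its smooth invariant measure, and $h$ for the free flight time. Then $\inf h>0$ and $\mu_X(h>t)=O(t^{-2})$.

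\begin{thm}\label{thm:Lorentz}
Let $\eta\in(0,1]$. There is $m\ge1$ such that $\rho_{v,w}(t)=O(t^{-1})$ whenever $v,w\in C^\eta(M)$ and $w$ is $m$ times differentiable along the flow with $\partial_t^mw$ bounded.
\end{thm}

We quote three published facts.

\medskip\noindent
(L1) \emph{The Young tower} \cite{Y98,C99,CM}. There is a set $Y\subset X$, as small as desired, with hyperbolic product structure and a return map $F=f^\tau$. This map satisfies the conditions on $F$ in Section~\ref{sec:flow}, with $\tY$ an unstable leaf. The time $\tau$ is constant on each $Y_j$ and has exponential tails, and
\[
\sum_{\ell\ge0}\mu(\tau>\ell,\ f^\ell y\in E)=\mu_X(E)\int\tau\,d\mu\quad\text{for }E\subset X .
\]
With $\varphi=\sum_{\ell<\tau}h\circ f^\ell$, the map $(y,u)\mapsto T_uy$ is a measure-preserving semiconjugacy from $F_t$ to $T_t$. If $s(y,y')\ge n$, then the two orbits hit the same scatterers of the unfolded table during the first $\tau_n(y)$ collisions, and
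\begin{equation}\label{eq:orbits}
d(f^\ell y,f^\ell y')\ll\gamma^\ell d(y,y')+\gamma^{\tau_n(y)-\ell}\quad\text{for }0\le\ell\le\tau_n(y).
\end{equation}
(This is uniform hyperbolicity of $f$, used to compare both orbits with that of $W^s(y)\cap W^u(y')$.)

\medskip\noindent
(L2) \emph{Repeated long flights} \cite[Lemma~16]{SV},~\cite[Lemma~5.1]{CZ}. There are $p_1,p_2>0$ such that the following holds for each large $b$. Let $X_b(i)$ be the set where $[h]=i$ and $h\circ f^\ell>i^{1-p_1}$ for some $1\le\ell\le b\ln i$. Then $\mu_X(X_b(i))\ll i^{-p_2}\mu_X([h]=i)$.

\medskip\noindent
(L3) \emph{Absence of approximate eigenfunctions.} Because the flow is contact, its temporal distance function has range of positive lower box dimension on a finite subsystem \cite[Example~5.7]{M09}. This excludes approximate eigenfunctions on that subsystem \cite[Theorem~5.6]{M18}.

\begin{proof}[Proof of Theorem~\ref{thm:Lorentz}]
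\emph{The roof function.} Flights are straight, so $|h(x)-h(x')|\ll d(x,x')+d(fx,fx')$ for two flights joining the same scatterers. By \eqref{eq:orbits}, if $s(y,y')\ge n>i$, then
\begin{equation}\label{eq:times}
\sum_{\tau_i(y)\le\ell<\tau_{i+1}(y)}|h(f^\ell y)-h(f^\ell y')|\ll\gamma^id(y,y')+\gamma^{n-i}.
\end{equation}
The left side bounds $|\varphi(F^iy)-\varphi(F^iy')|$. Taking $i=0$ gives \eqref{eq:phi}. Taking $y'=\pi y$ and letting $n\to\infty$ shows that the $i$th term of $\chi$ is $O(\gamma^i)$.

Now let $s(y,y')\ge n$. In $\chi(y)-\chi(y')$, use the last bound for the terms $i\ge n/2$. For the terms $i<n/2$, apply \eqref{eq:times} to the pairs $y,y'$ and $\pi y,\pi y'$. This gives $|\chi(y)-\chi(y')|\ll d(y,y')+\gamma^{n/2}$, which is \eqref{eq:H} with $\gamma^{1/2}$ in place of $\gamma$.

\emph{The observables.} Let $z\sim_kz'$. By \eqref{eq:orbits} and \eqref{eq:times}, the collision points and collision times of $z$ and $z'$ agree to within $O(\gamma^k)$ until they return to $Y$. Discard a set of $u\in[0,\max\{\varphi(z),\varphi(z')\})$ of measure $O(\tau(z)\gamma^k)=O(\varphi(z)\gamma^k)$. For the remaining $u$, the points $T_uz$ and $T_uz'$ lie on corresponding flights, so $d(T_uz,T_uz')\ll\varphi(z)\gamma^k$. Hence the lift $\tilde v(y,u)=v(T_uy)$ satisfies
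\[
\int_\R|\tilde v(z,u)-\tilde v(z',u)|\,du\ll\|v\|_{C^\eta}\,\varphi(z)^2\gamma^{\eta k},
\]
and likewise for $w$. So after replacing $\gamma$ by $\gamma^{\eta/2}$, we have a Gibbs-Markov flow with $\|\tilde v\|,\|\tilde w\|<\infty$.

\emph{The tails.} Fix $b$ large, so that $\mu(\tau>b\ln t)=O(t^{-2})$. By (L1), the points that make a flight longer than $t/2$ before returning also have measure $O(t^{-2})$. Any other point with $\varphi>t$ makes two flights with lengths in $(t/(2b\ln t),t/2]$, at most $b\ln t$ collisions apart. For large $t$, the earlier one starts in $X_{2b}(i)$ for some $i\ge t/(3b\ln t)$. By (L1) and (L2), such points have measure $O((t/\ln t)^{-2-p_2})$. Therefore $\mu(\varphi>t)=O(t^{-2})$.

In view of (L3), Theorem~\ref{thm:main} applies with $q=1$ and gives the result.
\end{proof}

\begin{rmk}
(a) H\"older continuity was used only for pairs $T_uz,T_uz'$ with $z,z'$ in the same $Y_j$. So the wider class of observables in \cite[Theorem~9.1]{BBM} is covered too. In addition, $v$ may now jump at collisions; for example, it may be a component of the velocity. The observable $w$ must still be smooth along the flow.

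(b) We do not repeat the geometric work in \cite[Part~II]{BBM} for stadia, semidispersing billiards and intermittent solenoidal flows. It consists in checking the hypotheses of \cite[Theorem~6.4]{BBM}, so Theorem~\ref{thm:BBM} applies to those examples as well.
\end{rmk}

\end{document}
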